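\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Erd\H{o}s--Gallai bound\\ for consecutive even cycle lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Liu, Wang, Wei and Yang proved that, for large $t$, every $n$-vertex graph with at least $(2t+1)(n-1)/2$ edges has $t+1$ consecutive even cycle lengths, where an edge counts as a cycle of length two, unless it is connected and all its blocks are copies of $K_{2t+1}$. Their proof uses sublinear expanders, the regularity lemma and admissible paths. We give a short elementary proof of the full statement, quoting only Menger's theorem and Dirac's theorem on Hamilton cycles. The main step is a sharp minimum-degree theorem for highly connected graphs.
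\end{abstract}

\section{Introduction}

Fix a large integer $k$. Call a graph \emph{good} if there are $k$ consecutive even integers each of which is either $2$ or the length of a cycle in the graph. Otherwise call it \emph{bad}. A graph with cycles of lengths $4,6,\dots,2k$ is good, and subgraphs of bad graphs are bad. With $k=t+1$, the main theorem of Chen, Liu, Wang, Wei and Yang reads as follows.

\begin{theorem}[\cite{CLWWY}]\label{main}
Let $k$ be sufficiently large, and let $G$ be an $n$-vertex graph with $e(G)\ge (k-\frac12)(n-1)$. Then either $G$ is good, or equality holds, $G$ is connected and every block of $G$ is a copy of $K_{2k-1}$.
\end{theorem}

Here $K_1$ is regarded as having no blocks.

\paragraph{Previous results.}
The bound in Theorem~\ref{main} is the Erd\H{o}s--Gallai threshold~\cite{EG} for a single cycle of length at least $2k$. Verstra\"ete~\cite{V00} showed that average degree $8t$ forces $t$ consecutive even cycle lengths, and conjectured~\cite{V16} that more than $(2t+1)(n-1)/2$ edges suffice. The case $t=1$ is classical. Gao, Li, Ma and Xie~\cite{GLMX} proved the case $t=2$, and Lin~\cite{Lin} proved the conjecture for $2t+2\le n\le 4t+1$. Theorem~\ref{main} settles it for all large $t$.

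The only earlier proof of Theorem~\ref{main} that we know is the original one. It extracts a sublinear expander and treats three density regimes. The dense regime uses the regularity lemma, the admissible-path theorem of Chiba, Ota and Yamashita~\cite{COY}, a rooted cycle lemma and a stability analysis. The other two use units, webs, clique subdivisions and the adjusters of Liu and Montgomery~\cite{LMo}.

\paragraph{What is new.}
We prove Theorem~\ref{main}, including the equality case, without any of these tools. We deduce it from the following statement, which has no hypothesis on the number of edges and appears to be new.

\begin{theorem}\label{conn}
For every $c>0$ and all sufficiently large $k$, every $ck$-connected graph with minimum degree at least $k$ and at least $2k$ vertices is good.
\end{theorem}

For $c<1$, the graphs $K_{k-1,N}$ and $K_{2k-1}$ show that the bounds on the degree and the order are sharp. Minimum degree $k$ alone forces only $\lfloor (k-1)/2\rfloor$ consecutive even cycle lengths, by a sharp theorem of Liu and Ma~\cite{LMa}.

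Three observations make the proof short.
\begin{enumerate}
\item In a bad graph, every subgraph of average degree $\Omega(k)$ contains a \emph{gadget}: a piece with fewer than $2k$ vertices that supplies $\Omega(k)$ consecutive even path lengths. Disjoint gadgets can be chained by Menger's theorem. This replaces the expander arguments.
\item In a highly connected graph on $O(k)$ vertices, one gadget outside an \emph{arbitrary} long even cycle lets us lengthen that cycle by exactly two. This replaces the regularity lemma.
\item We can pass to a highly connected subgraph while keeping minimum degree at least $k$. There, parity is controlled by the pigeonhole principle. We return to the whole graph only if this subgraph is nearly complete, and then both parities are available. This removes the rooted cycle lemma and the bipartite stability analysis.
\end{enumerate}

\paragraph{Borrowed ideas.}
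The local moves in Lemma~\ref{extend}, and the idea that they fail only if a subgraph of large minimum degree lies outside the cycle, come from~\cite[Section~4.2]{CLWWY}. We prove the form we need from scratch. Lemma~\ref{find} uses breadth-first search as in~\cite{BS,V00} together with P\'osa rotations~\cite{Posa}, a combination used by Sudakov and Verstra\"ete~\cite{SV}. Lemma~\ref{drc} is a simple case of dependent random choice~\cite{FS}. The highly connected subgraph is found by Mader's argument~\cite{Mader}. Cycles through several dense pieces are also used in~\cite{CLWWY,MMPS}.

\paragraph{Conventions.}
Throughout, $k$ is sufficiently large in terms of all constants, and $O(\cdot)$ may depend on these constants. We do not optimise the threshold on $k$. We write $|G|$ for the order of $G$ and $e(P)$ for the length of a path $P$. An \emph{$X$--$Y$ path} meets $X$ only in its first vertex and $Y$ only in its last. A graph is \emph{$d$-sparse} if it has no subgraph of minimum degree at least $d$. We quote two results.
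\begin{itemize}
\item \emph{Menger's theorem.} If $X,Y$ are disjoint sets of at least $p$ vertices each in a $p$-connected graph, then there are $p$ disjoint $X$--$Y$ paths.
\item \emph{Dirac's theorem}~\cite{Dirac}. A graph on $n\ge3$ vertices with minimum degree at least $n/2$ has a Hamilton cycle.
\end{itemize}

\section{Lengthening a cycle when the rest is sparse}

\begin{lemma}\label{extend}
Let $\delta(G)\ge k$ and $|G|\ge 2k$. Let $C$ be a cycle of even length $\ell<2k$ such that $G-V(C)$ is $k/4$-sparse. Then $G$ has a cycle of length $\ell+2$ that contains all but at most two vertices of $C$.
\end{lemma}

\begin{proof}
Suppose not. Put $R=G-V(C)$ and identify $V(C)$ with $\mathbb Z_\ell$ in cyclic order. For $v\in V(R)$, let $N_v$ be its set of neighbours on $C$. Call $v$ \emph{heavy} if $|N_v|\ge 0.7k$, and \emph{insertable} if it is adjacent to both ends of at least two edges of $C$. Then:
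\begin{itemize}
\item[(a)] If $xy$ is an edge of $R$, then $(N_x+1)\cap N_y=\varnothing$. Otherwise we could replace an edge $i,i+1$ of $C$ by the path $i,x,y,i+1$.
\item[(b)] If $xyz$ is a path in $R$, then $(N_x+2)\cap N_z=\varnothing$. Otherwise we could replace a path $i,i+1,i+2$ by $i,x,y,z,i+2$.
\item[(c)] At most one vertex is insertable. Otherwise we could insert two vertices into different edges of $C$.
\end{itemize}

We first show that every vertex of $R$ is heavy. If not, then by sparseness some non-heavy vertex $w$ has fewer than $k/4$ non-heavy neighbours in $R$. So $w$ has more than $k/20$ heavy neighbours. By (c), we can choose $100$ of them that are not insertable. For one of these, say $x$, at most $\ell/100$ elements of $N_x$ are adjacent to none of the other $99$. Delete these elements from $N_x$, and at most one more, to obtain a set $M$ with no two consecutive elements and
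\[
|M|\ge 0.68k-1>\ell/3 .
\]
Every element of $M$ lies in $N_z$ for some path $xwz$ in $R$, so $(M+2)\cap M=\varnothing$ by (b). Thus $M$, $M+1$ and $M+2$ are pairwise disjoint, which is impossible.

It follows that $R$ contains no path $xyz$, since by (a) and (b) the sets $N_x+2$, $N_y+1$ and $N_z$ would be pairwise disjoint. So every component of $R$ is a vertex or an edge. An isolated vertex $v$ has $|N_v|\ge k\ge \ell/2+1$, so it is insertable. As $|R|\ge2$, (c) shows that some component is an edge.

For any such edge $xy$ we have $|N_x|,|N_y|\ge k-1\ge\ell/2$. By (a), $N_y$ is disjoint from both $N_x+1$ and $N_x-1$. Hence $\ell=2k-2$, and both of these sets equal the complement of $N_y$. Therefore $N_x$ is a parity class of $\mathbb Z_\ell$ and $N_y=N_x$. So $C$ splits into $k-1$ paths of length two, any one of which can be replaced by a path of length three through $xy$.

If $|G|=2k$, then Dirac's theorem gives the required cycle. Otherwise $R$ has a second component. Whether it is a vertex or an edge, it can be used to lengthen $C$ by one while removing at most two edges of $C$. Now use $xy$ on one of the $k-1$ paths that lost no edge. The resulting cycle has length $\ell+2$ and omits at most two vertices of $C$, a contradiction.
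\end{proof}

\begin{corollary}\label{finish}
Let $\delta(G)\ge k$ and $|G|\ge2k$, and let $X$ be a vertex set such that $G-X$ is $k/5$-sparse. Suppose that, for some even $\ell\ge1.99k$, the graph $G$ has cycles of lengths $4,6,\dots,\ell$, the last of which misses at most $k/100$ vertices of $X$. Then $G$ is good.
\end{corollary}

\begin{proof}
If a cycle $C$ misses at most $k/20$ vertices of $X$, then $G-V(C)$ is $k/4$-sparse. So we may apply Lemma~\ref{extend} repeatedly until the length reaches $2k$: this takes at most $k/200$ steps, and each step loses at most two vertices of $X$.
\end{proof}

\section{Finding gadgets}

Let $r\ge2$ be real. A graph with at least two vertices is \emph{$r$-rich} if every two of its vertices have at least $r$ common neighbours. Such a graph has the following property.
\begin{itemize}
\item[(R)] For every set $S$, all distinct vertices $x,y$ and every integer $2\le i\le r-|S|$, there is a path of length $i$ from $x$ to $y$ with no inner vertex in $S$.
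\end{itemize}
Indeed, start at $x$ and move $i-1$ times to an unused common neighbour, outside $S$, of the current vertex and $y$. Then move to $y$. Taking $x,y$ adjacent, we also get cycles of all lengths from $3$ to $r$.

An \emph{$r$-gadget} in a graph is a pair $(X,A)$ of disjoint vertex sets such that the pairs in $X$ with at least $r$ common neighbours in $A$ are the edges of an $r$-rich graph on $X$. Its vertex set is $X\cup A$. Note that $|X|>r$. Greedily replacing the edges of the $r$-rich graph by paths of length two through $A$ gives the following. (For $i=2$ in (G2), use one edge twice.)
\begin{itemize}
\item[(G1)] For every set $S$, all distinct $x,y\in X$ and every integer $2\le i\le r-|S|$, there is a path of length $2i$ from $x$ to $y$ that alternates between $X$ and $A$ and has no inner vertex in $S$.
\item[(G2)] For every integer $2\le i\le r$, there is a cycle of length $2i$ alternating between $X$ and $A$.
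\end{itemize}

\begin{lemma}\label{drc}
Let $0<\eta\le1/5$ and $q>0$, and let $d\ge2/\eta$ be an integer. Let $A,U$ be disjoint nonempty vertex sets such that every vertex of $A$ has at least $d$ neighbours in $U$, and $|A|\ge q|U|^2/(\eta d)^2$. Then there is a set $X\subseteq U$ with $|X|\le d$ on which the pairs with at least $q$ common neighbours in $A$ form a $(1-4\eta)d$-rich graph.
\end{lemma}

\begin{proof}
Call a pair in $U$ \emph{thin} if it has fewer than $q$ common neighbours in $A$. By averaging, the neighbourhood of some $a\in A$ contains at most $q|U|^2/(2|A|)\le(\eta d)^2/2$ thin pairs. Take $d$ neighbours of $a$ in $U$. At most $\eta d$ of them lie in more than $\eta d$ of these pairs; let $X$ consist of the others. In the graph of non-thin pairs on $X$, any two vertices have at least $|X|-2-2\eta d\ge(1-4\eta)d$ common neighbours.
\end{proof}

\begin{lemma}\label{find}
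Let $0<\alpha\le1$ be a constant. Every bad graph of average degree at least $\alpha k$ contains an $(\alpha/30)^3k$-gadget with fewer than $2k$ vertices.
\end{lemma}

\begin{proof}
Take a connected bipartite subgraph of average degree at least $\alpha k/2$, and a breadth-first search tree in it with levels $L_0,L_1,\dots$. Every edge of this subgraph joins consecutive levels, so some $L_i\cup L_{i+1}$ spans average degree at least $\alpha k/4$. Hence there is a connected bipartite graph $J$ between $L_i$ and $L_{i+1}$ with $\delta(J)\ge\alpha k/8\ge d+2$, where $d=\lceil\alpha k/10\rceil$.

Let $z$ be the deepest common ancestor of the vertices of $V(J)\cap L_i$, say $z\in L_{i-h}$. Colour each of these vertices by the child of $z$ whose subtree contains it. At least two colours occur. Any two vertices of different colours are joined by a tree path of length $2h$ with no inner vertex in $J$. As $J$ is connected, some vertex $v_0\in L_{i+1}$ has neighbours $a,b$ in $J$ of different colours.

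Let $P=v_0v_1\dots v_m$ be a longest path starting at $v_0$ in $J'=J-\{a,b\}$. For each odd $j\le m$, the vertex $v_j\in L_i$ differs in colour from $a$ or $b$, say from $a$. Then $av_0\dots v_j$ and the tree path from $v_j$ to $a$ form a cycle of length $2h+j+1$. Since the graph is bad, $m<2k-1$. So $P$ has fewer than $2k$ vertices.

All neighbours of $v_m$ in $J'$ lie on $P$, so the set $A=\{v_{j+1}:v_jv_m\in E(J')\}$ has at least $d$ elements. They all lie in the same level as $v_m$. Let $U$ be the set of vertices of $P$ in the other level, so that $|U|\le k$. Each $v_{j+1}\in A$ is the end of the longest path $v_0\dots v_jv_mv_{m-1}\dots v_{j+1}$. Hence all its neighbours in $J'$, at least $d$ of them, lie in $U$.

Apply Lemma~\ref{drc} with $\eta=1/5$ and $q=(\alpha/30)^3k$. This is allowed because $d^3\ge25qk^2$. As $d/5\ge q$, the resulting pair $(X,A)$ is a $q$-gadget inside $V(P)$.
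\end{proof}

From now on, fix
\[
\beta=150^{-3}\qquad\text{and}\qquad \eps=\beta/10 .
\]
Lemma~\ref{find} with $\alpha=1/5$ gives:
\begin{itemize}
\item[$(*)$] A bad graph that is not $k/5$-sparse contains a $\beta k$-gadget with fewer than $2k$ vertices.
\end{itemize}

\section{Chaining gadgets}

\begin{lemma}\label{paths}
Let $p$ be a positive integer, $H$ a $p$-connected graph and $U\subseteq V(H)$. Let $C$ be an even cycle and $X$ a vertex set disjoint from $C$, each with at least $p$ vertices. Then there are at least $p/4$ disjoint $X$--$V(C)$ paths, each with at most $2|U|/p$ vertices in $U$, such that any two of them, together with either arc of $C$ between their ends, have even total length.
\end{lemma}

\begin{proof}
Menger's theorem gives $p$ disjoint paths. At least half of them have at most $2|U|/p$ vertices in $U$. Colour $C$ properly with $0$ and $1$, and label each of these paths by its length plus the colour of its end, modulo $2$. Keep the paths with the more frequent label.
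\end{proof}

\begin{lemma}\label{chain}
Let $c,\gamma,K>0$ be constants. Suppose that a $ck$-connected graph $H$ contains vertex-disjoint gadgets $(X_1,A_1),\dots,(X_m,A_m)$ with at most $Kk$ vertices in total, where $(X_i,A_i)$ is an $r_i$-gadget and $r_i\ge\gamma k$. If $\sum_i r_i\ge(1+\gamma)k$, then $H$ is good.
\end{lemma}

\begin{proof}
Note that $m\le K/\gamma=O(1)$. Let $U$ be the set of all vertices of the gadgets, and let $p=\lceil\sqrt k\rceil$. For $i=1,\dots,m$ we construct an even cycle $C_i$ such that
\begin{itemize}
\item $|C_i|\ge p$ and $|V(C_i)\cap U|=O(\sqrt k)$;
\item for each $j\le i$, the cycle $C_i$ contains a path $Q_j$ of length four that lies in the $j$th gadget and has both ends in $X_j$.
\end{itemize}
For $C_1$, take a cycle of length $2p$ in the first gadget, by (G2).

Given $C_{i-1}$, apply Lemma~\ref{paths} to $U$, $C_{i-1}$ and $X_i\setminus V(C_{i-1})$. The paths $Q_1,\dots,Q_{i-1}$ have at most $5m$ vertices in total, and deleting them from $C_{i-1}$ leaves at most $m$ arcs. As $p/4>6m$, two of the paths from Lemma~\ref{paths}, say $P$ and $P'$, end on the same arc. The set $S=U\cap V(C_{i-1}\cup P\cup P')$ has size $O(\sqrt k)$. So by (G1), the first vertices of $P$ and $P'$ are joined in the $i$th gadget by a path $Q$ of length $2p$ with no inner vertex in $S$. Replace the part of the arc between the ends of $P$ and $P'$ by $P\cup Q\cup P'$. This gives the even cycle $C_i$. Let $Q_i$ consist of the first four edges of $Q$.

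Finally, apply (G1) with $S=U\cap V(C_m)$. Each $Q_j$ can be replaced by a path in the $j$th gadget of any even length from $4$ to $2(r_j-|S|)$. The gadgets are disjoint, so these choices are independent. We obtain $\sum_j r_j-O(\sqrt k)\ge k$ consecutive even cycle lengths.
\end{proof}

\section{Proof of Theorem~\ref{conn}}

Suppose that $H$ is a bad $ck$-connected graph with $\delta(H)\ge k$ and $|H|\ge2k$. Put
\[
\gamma=(\eps/60)^3,\qquad m=\lceil2/\gamma\rceil,\qquad K=100m^2/\eps^2 .
\]

\paragraph{Case 1: $|H|\le Kk$.}
Let $\ell+2$ be the least even integer greater than $2$ that is not a cycle length of $H$. Then $\ell<2k$ because $H$ is bad, and $\ell\ge\beta k$ by $(*)$ and (G2). Let $C$ be a cycle of length $\ell$. By Lemma~\ref{extend}, $H-V(C)$ is not $k/4$-sparse. So by $(*)$ it contains a $\beta k$-gadget $(X,A)$.

Apply Lemma~\ref{paths} with $p=\lfloor\min(c,\beta)k\rfloor$ and $U=V(H)$. We get at least $p/4$ paths from $X$ to $C$, each with at most $L=\lceil2|H|/p\rceil=O(1)$ vertices. Going once around $C$, mark every $2L$th end of these paths. The marked vertices cut $C$ into at least $\lfloor p/(8L)\rfloor=\Omega(k)$ arcs, each of length at least $2L$. Let $a$ be the length of a shortest such arc, so that $a=O(1)$, and let $P,P'$ be the paths at its ends. The number
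\[
b=a+2-e(P)-e(P')
\]
is even, and $4\le b=O(1)$. By (G1) with $S=V(P\cup P')$, the first vertices of $P$ and $P'$ are joined in the gadget by a path $Q$ of length $b$ with no inner vertex in $S$. Replacing the arc by $P\cup Q\cup P'$ gives a cycle of length $\ell+2$, a contradiction.

\paragraph{Case 2: $|H|>Kk$.}
Take a maximal family of disjoint $\gamma k$-gadgets, each with fewer than $2k$ vertices. By Lemma~\ref{chain} it has fewer than $m$ members, so the set $U$ of their vertices has size less than $2mk$. By maximality and Lemma~\ref{find}, $H-U$ has average degree less than $\eps k/2$. Hence at least half of its vertices have degree at most $\eps k$ in $H-U$. Let $A$ be a set of exactly $Kk/4$ such vertices. Each has at least $d=\lceil(1-\eps)k\rceil$ neighbours in $U$, and
\[
\frac{3k|U|^2}{(\eps d)^2}\le\frac{24m^2k}{\eps^2}\le|A| .
\]
Put $r=(1-5\eps)k$. Lemma~\ref{drc}, with $\eta=\eps$ and $q=3k$, gives a set $X\subseteq U$ with $|X|\le k$ on which the pairs with at least $3k$ common neighbours in $A$ form an $r$-rich graph. Thus $(X,A\setminus S)$ is an $r$-gadget for every set $S$ of at most $2k$ vertices.

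By (G2), $H$ has cycles of lengths $4,6,\dots,2\lfloor r\rfloor$, the last of which misses at most $k-\lfloor r\rfloor\le k/100$ vertices of $X$. Since $H$ is bad, Corollary~\ref{finish} shows that $H-X$ is not $k/5$-sparse. By $(*)$, it contains a $\beta k$-gadget whose vertex set $S$ has size less than $2k$. This gadget is disjoint from the $r$-gadget $(X,A\setminus S)$. The two have at most $Kk$ vertices in total, and $r+\beta k=(1+5\eps)k$. So $H$ is good by Lemma~\ref{chain}, a contradiction. \qed

\section{Proof of Theorem~\ref{main}}

Write $\rho=k-\frac12$. Call a graph \emph{extremal} if it is connected and all its blocks are copies of $K_{2k-1}$. An extremal graph on $n$ vertices has exactly $\rho(n-1)$ edges. Let $G$ be a counterexample with the least number $n$ of vertices. Thus $G$ is bad and not extremal, $n\ge2$, and $e(G)\ge\rho(n-1)$. Every subgraph $G'$ with fewer vertices satisfies $e(G')\le\rho(|G'|-1)$, with equality only if it is extremal.

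If $n<2k$, then $\rho(n-1)\le e(G)\le\binom n2$ forces $G=K_{2k-1}$. So $n\ge2k$. Deleting a vertex removes at least $\rho$ edges, so $\delta(G)\ge k$. If $G$ were disconnected, it would have at most $\rho(n-2)$ edges. If $G$ were the union of two smaller graphs sharing exactly one vertex, then both would be extremal, and so would $G$. Hence $G$ is $2$-connected.

\paragraph{A highly connected subgraph.}
Put $s=\eps^2k$. Among all subgraphs $H$ of $G$ with
\begin{equation}\label{mader}
|H|\ge k\qquad\text{and}\qquad e(H)\ge\rho(|H|-s),
\end{equation}
choose one of least order $h$. This is possible because $G$ itself qualifies. Since $\binom k2<\rho(k-s)$, we have $h>k$. By minimality, deleting a vertex of $H$ removes more than $\rho$ edges, so $\delta(H)\ge k$.

Suppose that $H$ is the union of two graphs $H_1,H_2$ of smaller order that share at most $s$ vertices. Each contains some vertex together with all its neighbours in $H$, and so has more than $k$ vertices. Minimality then gives
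\[
e(H)<\rho(|H_1|+|H_2|-2s)\le\rho(h-s),
\]
a contradiction. So $H$ is $\eps^2k$-connected. As $H$ is bad, Theorem~\ref{conn} gives $h<2k$.

\paragraph{This subgraph is nearly complete.}
Let $f=\binom h2-e(H)$ be the number of non-edges of $H$. Rearranging~\eqref{mader} gives
\[
f+\tfrac12h(2k-h)\le\rho s\le\eps^2k^2 .
\]
Both terms on the left are non-negative. Hence $h\ge(2-2\eps^2)k$, and at most $2\eps k$ vertices of $H$ have more than $\eps k$ non-neighbours in $H$. Let $X$ be the set of the other vertices of $H$. Any two vertices of $X$ have at least $h-4\eps k-2$ common neighbours in $X$. So $G[X]$ is $r$-rich for $r=(2-5\eps)k$.

In particular, $G[X]$ has cycles of all lengths from $3$ to $r$, while $|X|<2k$. By Corollary~\ref{finish}, $G-X$ is not $k/5$-sparse. By $(*)$, it contains a $\beta k$-gadget $(Y,A)$. We may assume that every vertex of $A$ has at least two neighbours in $Y$, since the other vertices of $A$ can be discarded.

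\paragraph{Joining the two pieces.}
As $G$ is $2$-connected, there are two disjoint $X$--$Y$ paths $P,P'$. Choose them with least total length. A vertex of $A$ on $P$ has a neighbour in $Y$ other than the end of $P'$, so by minimality it is the penultimate vertex of $P$. The same holds for $P'$. Thus $S=A\cap V(P\cup P')$ has at most two elements.

By (R), the ends of $P$ and $P'$ in $X$ are joined in $G[X]$ by a path of any length $i$ with $2\le i\le r$. By (G1), their ends in $Y$ are joined in the gadget, avoiding $S$, by a path of any length $2j$ with $2\le j\le\beta k-2$. So $G$ has cycles of all the lengths $e(P)+e(P')+i+2j$. These form an interval of
\[
r+2\beta k-O(1)=(2+15\eps)k-O(1)\ge2k
\]
consecutive integers. Hence $G$ is good, a contradiction. \qed

\end{document}
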